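\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}

\title{Components of Hilbert schemes of at most $8$ points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cartwright, Erman, Velasco and Viray proved that the Hilbert scheme of $n\le 8$ points in $\mathbb A^d$ is irreducible unless $n=8$ and $d\ge4$, in which case it has two components. We give a short proof by linear algebra, valid in every characteristic. It rests on two deformations: adding a multiple of a projection to one generator, and adding a socle-valued bilinear form to the multiplication. No classification of algebras, or of the components of the Hilbert function strata, is needed.
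\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\dots,x_d]$, and let $H^d_n$ be the Hilbert scheme of ideals of colength $n$ in $S$. The ideals of $n$ distinct points form an irreducible open subset of dimension $nd$, whose closure $R^d_n$ is the \emph{smoothable component}. The purpose of this paper is to give a short proof of the following theorem.

The field $k$ is arbitrary.

\begin{theorem}\label{thm:main}
Let $n\le 8$ and $d\ge1$. Then $H^d_n$ is reducible if and only if $n=8$ and $d\ge4$. In that case it has exactly two irreducible components:
\begin{enumerate}
\item $R^d_8$, which has dimension $8d$;
\item the closure $G^d_8$ of the locus of local algebras with Hilbert function $(1,4,3)$, which has dimension $8d-7$.
\end{enumerate}
The algebras parametrized by $G^d_8$ are local and isomorphic to homogeneous algebras.
\end{theorem}

In characteristic other than $2$ and $3$, this is the main theorem of Cartwright, Erman, Velasco and Viray \cite[Theorem~1.1]{CEVV}. Before them, Fogarty had treated $d=2$ \cite{Fog}, Iarrobino and Emsalem had found the second component of $H^4_8$ \cite{IE}, and Mazzola had treated $n\le7$ \cite{Maz}. The recent classification for $9$ and $10$ points \cite{GKS} takes the theorem as an input. The preprint \cite[Appendix~A]{She} announces the case $n\le7$ in all characteristics; we have not compared our argument with that appendix.

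The proof in \cite{CEVV} runs through some two dozen Hilbert functions. It determines the components of the corresponding graded Hilbert schemes, lifts them to families of local algebras, and then gives each family a normal form and a Gr\"obner degeneration, or else a smoothable smooth point.

Here we sort local algebras $(A,\m)$ by a single integer $c$, the number of variables needed to write the cubic forms dual to $\m^3/\m^4$. If $c=1$, a change of generators shows that $A$ is a limit of non-local algebras. If $c=0$ or $2$, the same holds, apart from three Hilbert functions, after a general perturbation of the multiplication. Induction on the dimension then applies. What remains are the Hilbert functions $(1,3,3)$, $(1,3,4)$, $(1,4,3)$ and the Gorenstein algebras with Hilbert function $(1,3,3,1)$, each of which takes a paragraph. We assume only the basic properties of the Hilbert scheme, and none of the results quoted above.

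Several ingredients are borrowed. Perturbing one of a set of commuting matrices by an idempotent is a standard device, which descends from the study of commuting pairs \cite{MT,Gur} and is used for tuples in \cite{JS}. Corollary~\ref{cor:ann} is a relative of the ray families of \cite{CJN}. The socle-valued forms of Section~\ref{subsec:socle} are the simplest symmetric Hochschild cocycles, compare \cite{Maz}. From \cite{CEVV} come the idea of diagonalizing a general pencil, the smooth point argument of Section~\ref{subsec:smooth} with its two ideals, and the ideal of Proposition~\ref{prop:J}, whose tangent space we bound by hand. Our contribution is the reduction in Propositions~\ref{prop:c1} and~\ref{prop:pencil} and Lemma~\ref{lem:c2}, which replaces the study of the strata. The other results of \cite{CEVV}, on graded Hilbert schemes and on the equation of $R^4_8\cap G^4_8$, are not used or reproved.

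Section~\ref{sec:background} collects notation and formal properties of smoothability. Section~\ref{sec:smoothable} smooths every algebra of dimension at most $8$ outside the $(1,4,3)$ locus; Table~\ref{tbl:cases} lists the cases. Section~\ref{sec:second} treats that locus, Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:questions} raises two questions.

\section{Background}\label{sec:background}

Until Section~\ref{sec:proof}, the field $k$ is algebraically closed, of any characteristic. Algebras are commutative and unital, and $\n\subset S$ is the ideal of the origin.

\subsection{Families and smoothability}

A \emph{family} is a sheaf of algebras on an irreducible variety which is locally free of finite rank. Its \emph{members} are its fibers at closed points. An algebra of dimension $n$ is \emph{smoothable} if it is a member of a family whose general member is $k^n$.

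\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item For $I\in H^d_n$, the algebra $S/I$ is smoothable if and only if $I\in R^d_n$.
\item If the general member of a family is smoothable, then all its members are.
\item A product of smoothable algebras is smoothable.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $S/I$ is the member at $t_0$ of a family $\mathcal A$. Extend the images of $x_1,\dots,x_d$ to sections of $\mathcal A$ near $t_0$. On a neighborhood of $t_0$ these generate $\mathcal A$, and so define a morphism $f$ to $H^d_n$ with $f(t_0)=I$ and $S/f(t)\cong\mathcal A_t$. If the general member is $k^n$, then $f$ lands in the closed set $R^d_n$. This gives one direction of (1), and the universal family over $R^d_n$ gives the other. In (2), $f$ lands in $R^d_n$ by (1). For (3), take the product of two families over the product of their bases.
\end{proof}

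The tangent space of $H^d_n$ at $I$ is $\Hom_S(I,S/I)$; see for instance \cite{HS}. At a point of $R^d_n$ its dimension is therefore at least $nd$. If equality holds, then $I$ is a smooth point of $H^d_n$, so every irreducible subset through $I$ is contained in $R^d_n$.

\subsection{Cubic forms of a local algebra}\label{subsec:cubic}

Let $(A,\m)$ be a local algebra of finite dimension. Write $A_i=\m^i/\m^{i+1}$ and $V=A_1$. The Hilbert function of $A$ is $(h_0,h_1,\dots)$, where $h_i=\dim A_i$. Using the multiplication of $\bigoplus A_i$, put
\[
W=\{v\in V\mid vA_2=0\},\qquad c=\dim V/W.
\]
Thus $c=0$ exactly when $\m^3=0$. A functional $\lambda\in A_3^*$ gives a pairing
\begin{equation}\label{eq:pairing}
V\times A_2\to k,\qquad (v,q)\mapsto\lambda(vq).
\end{equation}
Let $W_\lambda\subset V$ be its left kernel, which is also the kernel of the symmetric trilinear form $\lambda(uvw)$ on $V$. We have $W=\bigcap_\lambda W_\lambda$. Finally, let
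\[
N=\m^2\cap\Ann(\m)
\]
be the part of the socle lying in $\m^2$.

\section{Smoothable algebras of dimension at most 8}\label{sec:smoothable}

We argue by induction on the dimension. \emph{Throughout this section $A$ is an algebra of dimension $n$, where $2\le n\le 8$, and all algebras of dimension less than $n$ are assumed to be smoothable.} By Lemma~\ref{lem:formal}(3), non-local algebras of dimension $n$ are then smoothable, so we take $A$ to be local.

\subsection{Perturbing a generator}

\begin{lemma}\label{lem:split}
Suppose that $A=B[x]$ for a subalgebra $B$ and an element $x$, and that $A$ is a direct sum of two nonzero $B$-submodules. Then $A$ is smoothable.
\end{lemma}

\begin{proof}
Let $\pi\colon A\to A$ be the projection onto one summand, and let $b_1,\dots,b_r$ generate $B$. The operators $x+t\pi,b_1,\dots,b_r$ commute, so they make $A\otimes k[t]$ a module over $k[t][z_0,\dots,z_r]$. This module is generated by $1$ at $t=0$, hence over a neighborhood of $0$ in $\mathbb A^1$. There it is a quotient of the polynomial ring, and so it is a family of algebras whose member at $0$ is $A$.

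Since $\pi$ has two distinct eigenvalues, $x+t\pi=t(\pi+t^{-1}x)$ has at least two for general $t$. So the general member is not local, and Lemma~\ref{lem:formal}(2) applies.
\end{proof}

\begin{cor}\label{cor:plane}
If $h_1\le2$, then $A$ is smoothable.
\end{cor}

\begin{proof}
Let $x,y\in\m$ generate $A$. If $A=k[y]$, apply the lemma with $B=k$. Otherwise $A$ is not a cyclic module over $B=k[y]$, so multiplication by $y$ has at least two Jordan blocks, and the lemma applies again.
\end{proof}

\begin{cor}\label{cor:ann}
Let $\fa\subset\m$ be an ideal such that the algebra $A/\fa$ is generated by one element. If $\Ann(\fa)\not\subset\fa$, then $A$ is smoothable.
\end{cor}

\begin{proof}
The algebra $A$ is generated by one element over $B=k+\fa$. Choose $y\in\Ann(\fa)\setminus\fa$ and a linear hyperplane $M\subset A$ which contains $\fa$ but not $y$. Then $A=M\oplus ky$ as $B$-modules.
\end{proof}

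\begin{prop}\label{prop:134}
If $A$ has Hilbert function $(1,3,4)$, then it is smoothable.
\end{prop}

\begin{proof}
We have $A=k[x,y,z]/((q_1,q_2)+\n^3)$ for two quadrics $q_1,q_2$. They have a common zero in $\mathbb P^2$, which we may take to be $(1:0:0)$. For $\fa=(y,z)$ we get $A/\fa=k[x]/(x^3)$, so $x^2\in\Ann(\fa)\setminus\fa$.
\end{proof}

\begin{prop}\label{prop:c1}
If $c=1$, then $A$ is smoothable.
\end{prop}

\begin{proof}
Choose minimal generators $x,y_1,\dots,y_r$ of $\m$ such that the $y_i$ lift a basis of $W$. Then $y_i\m^2\subset\m^4$, so $A_j$ is spanned by $x^j$ for all $j\ge3$. In particular $x^3\notin\m^4$, and $\m^4=(x^4)$ by Nakayama's lemma. Write $y_ix^2=a_ix^4$ and replace $y_i$ by $y_i-a_ix^2$. The ideal $\fa=(y_1,\dots,y_r)$ now satisfies $x^2\fa=0$, and still $\fa\m^2\subset\m^4$.

If $x^2$ were in $\fa$, it would be in $\fa\m$, because the $y_i$ are independent modulo $\m^2$. This would give $x^3\in\fa\m^2\subset\m^4$, which is false. So Corollary~\ref{cor:ann} applies.
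\end{proof}

\subsection{Perturbing the multiplication}\label{subsec:socle}

\begin{prop}\label{prop:pencil}
Suppose that $\m^4=0$, that $\dim N\le2$, and that $W_\lambda=W\ne0$ for some $\lambda\in A_3^*$. Then $A$ is smoothable.
\end{prop}

\begin{proof}
If $N=0$, then $\m^2=0$, and we apply Corollary~\ref{cor:ann} to any hyperplane $\fa$ of $\m$. Assume that $N\ne0$. For a symmetric bilinear map $\beta\colon V\times V\to N$, define a new product on $\m$ by
\[
a*b=ab+\beta(\bar a,\bar b),
\]
where the bar denotes the class in $V$. Since $N\subset\m^2$ and $N\m=0$, we have $(a*b)*e=abe=a*(b*e)$ for all $a,b,e\in\m$. We thus obtain a family of local algebras $A^\beta=k\oplus\m$, parametrized by a vector space, with $A^0=A$. It suffices to smooth $A^\beta$ for general $\beta$.

We will find $x\in\m$ with
\begin{equation}\label{eq:goal}
x*x\ne0\qquad\text{and}\qquad\dim(x*\m)=1.
\end{equation}
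The annihilator $\fa$ of $x$ in $A^\beta$ then has colength $2$, and $x\in\Ann(\fa)\setminus\fa$, so Corollary~\ref{cor:ann} finishes the proof.

Let $\widetilde W\subset\m$ be the preimage of $W$. As $\m^4=0$, we have $\widetilde W*\m^2=0$ and $\widetilde W*\m\subset N$. Hence $*$ induces a symmetric bilinear map $W\times W\to N$, and every such map arises from some $\beta$. If $\dim N=1$, then for general $\beta$ some $x\in\widetilde W$ has $x*x\neq0$, and \eqref{eq:goal} holds.

Let $\dim N=2$, and choose a basis $\mu_0,\mu_1$ of $N^*$. Functionals on $N$ restrict to functionals on $A_3=\m^3\subset N$. The condition $W_\mu=W$ says that the pairing \eqref{eq:pairing} for $\mu$ has rank $c$, the largest possible. This condition on $\mu\in N^*$ is open, invariant under scaling, and satisfied somewhere by hypothesis. So it holds for $\mu=\mu_1-t\mu_0$ for all $t$ outside a finite set $E\subset k$.

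Let $b_i$ be the form $\mu_i(w*w')$ on $W$. For general $\beta$, the form $b_0$ is nondegenerate and $\det(b_1-tb_0)$ has $\dim W$ distinct roots, none in $E$. Indeed, these conditions are open and hold for a suitable pair of diagonal forms. Kernel vectors for the different roots then form a basis of $W$, which is orthogonal for $b_0$. None of them is isotropic, since $b_0$ is nondegenerate. Fix a root $t$, put $\mu=\mu_1-t\mu_0$, and lift a kernel vector to $w\in\widetilde W$. Then
\[
w*w\ne0,\qquad \mu(w*\widetilde W)=0,\qquad W_\mu=W.
\]
The functional $a\mapsto\mu(w*a)$ on $\m$ therefore factors through $V/W_\mu$, so it equals $a\mapsto\mu(qa)$ for some $q\in\m^2$. Put $x=w-q$. Then $x*\m$ lies in the line $\ker\mu\subset N$, and $x*x=w*w\ne0$. This is \eqref{eq:goal}.
\end{proof}

The next lemma verifies the hypotheses of the proposition when $c=2$.

\begin{lemma}\label{lem:c2}
Suppose that $h_1\ge3$ and $c\ge2$. Then $\m^4=0$ and $W_\lambda=W$ for some $\lambda\in A_3^*$. Moreover, $c\le h_2$ and $\dim N\le4-c$.
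\end{lemma}

\begin{proof}
We have $h_3\ge1$ and $h_2+h_3+\cdots=\dim\m^2\le4$. A trilinear form $\lambda(uvw)$ whose kernel is a hyperplane $\ker\ell$ is a nonzero multiple of $\ell(u)\ell(v)\ell(w)$. If every $W_\lambda$ had codimension at most $1$, then, as $c\ge2$, there would be two such forms with independent $\ell$. The kernel of their sum would have codimension $2$, a contradiction. So we may fix $\lambda$ for which \eqref{eq:pairing} has rank at least $2$. In particular $h_2\ge2$.

Suppose that $h_3\ge2$. Then the Hilbert function is $(1,3,2,2)$, so $\m^4=0$ and \eqref{eq:pairing} has zero right kernel. For $v\in W_\lambda$, the space $vV$ lies in that kernel. Hence $vV=0$ and $v\in W$.

Suppose that $h_3=1$. Then clearly $W_\lambda=W$. If $\m^4\ne0$, then $h_4=1$, so $K=\{v\in V\mid vA_3=0\}$ is a hyperplane. For $v\in K$, the subspace $vA_2$ of the line $A_3$ is killed by $V$, while $A_3$ itself is not. Hence $vA_2=0$. This gives $K\subset W$, contrary to $c\ge2$.

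In both cases \eqref{eq:pairing} has rank $c$, so $c\le h_2$. The image of $N$ in $A_2$ lies in the right kernel, so $\dim\m^2/N\ge c$.
\end{proof}

\subsection{Two smooth points}\label{subsec:smooth}

\begin{prop}\label{prop:133}
Suppose that $A$ has Hilbert function $(1,3,3)$, or that it has Hilbert function $(1,3,3,1)$ and a one-dimensional socle. Then $A$ is smoothable.
\end{prop}

\begin{proof}
Write $A=S/I$ with $S=k[x,y,z]$ and $I\subset\n$, and set
\[
I_7=(x^2,y^2,z^2,xyz),\qquad I_8=(x^2,y^2,z^2).
\]
The algebra $S/I_n$ is smoothable by Lemma~\ref{lem:split}, since it equals $B\oplus xB$ for the subalgebra $B$ generated by $y,z$. It suffices to show that $\dim\Hom_S(I_n,S/I_n)\le3n$, and that $I$ and $I_n$ lie in a common irreducible subset of $H^3_n$.

Let $n=7$. For $\varphi\in\Hom_S(I_7,S/I_7)$ we have $x\varphi(xyz)=yz\,\varphi(x^2)$. Both sides vanish, because $(x)\cap(yz)=0$ in $S/I_7$. By symmetry, $\varphi(x^2),\varphi(y^2),\varphi(z^2)$ lie in the maximal ideal and $\varphi(xyz)$ lies in the socle. The dimension is thus at most $3\cdot6+3=21$. Both $I$ and $I_7$ have the form $(Q)+\n^3$ with $Q$ in the Grassmannian $\Gr(3,S_2)$ of nets of quadrics.

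Let $n=8$. The bound $24$ holds because $I_8$ has three generators. For a functional $F$ on $S/\n^4$, the kernel of the bilinear form $F(fg)$ on $S$ is an ideal $I_F$. The form vanishes on $\n^2\times\n^2$, and $\n^2$ has codimension $4$, so its rank is at most $8$. The functionals of rank $8$ therefore form an open subset of a vector space, which maps to $H^3_8$ by $F\mapsto I_F$. Both $I$ and $I_8$ are in the image. To see this, take a functional on the quotient algebra which does not vanish on the socle; its kernel contains no nonzero ideal.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
$c$ & subcase & reference\\
\hline
$0$ & $h_2\le2$ & Proposition~\ref{prop:pencil}\\
$0$ & $(1,3,3)$ & Proposition~\ref{prop:133}\\
$0$ & $(1,3,4)$ & Proposition~\ref{prop:134}\\
$0$ & $(1,4,3)$ & the exception, see Section~\ref{sec:second}\\
$1$ & all & Proposition~\ref{prop:c1}\\
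$2$ & all & Lemma~\ref{lem:c2} and Proposition~\ref{prop:pencil}\\
$\ge3$ & all & Lemma~\ref{lem:c2} and Proposition~\ref{prop:133}\\
\hline
\end{tabular}
\medskip
\caption{Local algebras of dimension at most $8$ with $h_1\ge3$.}\label{tbl:cases}
\end{table}

\begin{theorem}\label{thm:smoothable}
An algebra of dimension at most $8$ is smoothable unless it is local with Hilbert function $(1,4,3)$.
\end{theorem}

\begin{proof}
Dimension $1$ is trivial. The exception occurs only in dimension $8$, so the standing assumption of this section holds by induction. By Corollary~\ref{cor:plane}, we may assume that $A$ is local with $h_1\ge3$.

If $c=0$, then $\m^3=0$, $W=V$ and $N=\m^2$. When $h_2\le2$, Proposition~\ref{prop:pencil} applies with $\lambda=0$. Otherwise the Hilbert function is $(1,3,3)$, $(1,3,4)$ or $(1,4,3)$, and the first two are covered by Propositions~\ref{prop:133} and~\ref{prop:134}.

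The case $c=1$ is Proposition~\ref{prop:c1}. If $c=2$, then $W\ne0$, and Lemma~\ref{lem:c2} supplies the other hypotheses of Proposition~\ref{prop:pencil}.

If $c\ge3$, then Lemma~\ref{lem:c2} gives $h_2\ge3$ and $\dim N\le1$. The Hilbert function must be $(1,3,3,1)$, and so $W=0$. The socle maps into $W$, so it equals $N$, and Proposition~\ref{prop:133} applies.
\end{proof}

\section{The second component of $H^d_8$}\label{sec:second}

In this section $d\ge4$. Let $L^d\subset H^d_8$ be the set of ideals whose quotient is local with Hilbert function $(1,4,3)$, so that $G^d_8$ is the closure of $L^d$.

\begin{prop}\label{prop:J}
There is a non-smoothable local algebra with Hilbert function $(1,4,3)$.
\end{prop}

\begin{proof}
In $S=k[x_1,x_2,y_1,y_2]$, let
\[
J=(x_1,x_2)^2+(y_1,y_2)^2+(q),\qquad q=x_1y_2-x_2y_1,
\]
and put $A=S/J$. Then $\m^3=0$, and $x_iy_j\mapsto s_is_j$ identifies $\m^2$ with the space of quadratic forms in $s_1,s_2$. So $A$ has Hilbert function $(1,4,3)$. Its ideals $X=(x_1,x_2)$ and $Y=(y_1,y_2)$ intersect in $\m^2$. We claim that for $a,b,e\in A$,
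\begin{equation}\label{eq:key}
x_2a=x_1b\ \text{ and }\ x_2b=x_1e\quad\Longrightarrow\quad a,b,e\in X.
\end{equation}
Comparing terms of degree $1$ shows that $a,b,e$ have no constant terms. Let $a',b',e'$ be their classes modulo $X$, regarded as linear forms in $s_1,s_2$ through $y_j\mapsto s_j$. Then $s_2a'=s_1b'$ and $s_2b'=s_1e'$, so $s_2^2a'=s_1^2e'$. This forces $a'=e'=0$ and then $b'=0$, proving the claim. The same statement holds with the roles of the $x_i$ and the $y_i$ exchanged.

Let $\varphi\in\Hom_S(J,A)$. The elements $\varphi(x_1^2),\varphi(x_1x_2),\varphi(x_2^2)$ satisfy the equations in \eqref{eq:key}, so they lie in $X$. Likewise the $\varphi(y_iy_j)$ lie in $Y$. Next,
\[
x_i\varphi(q)=y_2\varphi(x_ix_1)-y_1\varphi(x_ix_2)\qquad(i=1,2).
\]
The right side is in $\m^2$, so $\varphi(q)\in\m$. If $\varphi(q)\in\m^2$, then the left side vanishes, and the exchanged form of \eqref{eq:key} puts the $\varphi(x_ix_j)$ in $Y$, hence in $\m^2$. By symmetry the $\varphi(y_iy_j)$ are then in $\m^2$ too.

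Thus the kernel of the map $\varphi\mapsto\overline{\varphi(q)}\in\m/\m^2$ consists of homomorphisms sending all seven generators of $J$ into $\m^2$. It follows that
\[
\dim\Hom_S(J,A)\le4+7\cdot3=25<32,
\]
and so $J\notin R^4_8$.
\end{proof}

\begin{lemma}\label{lem:G}
The set $G^d_8$ is irreducible of dimension $8d-7$. Its points are local algebras with $\m^3=0$, and $G^4_8=L^4$.
\end{lemma}

\begin{proof}
The ideals in $L^4$ are the translates of the ideals $(Q)+\n^3$ with $Q\in\Gr(7,S_2)$. So $L^4$ is the image of an injective morphism from $\mathbb A^4\times\Gr(7,S_2)$, and it is irreducible of dimension $4+21=25$.

Let $U\subset H^d_8$ be the open set where $x_1,\dots,x_4$ generate the quotient. A point of $U$ amounts to a point of $H^4_8$ together with $d-4$ elements of its algebra, the images of $x_5,\dots,x_d$. Hence $U$ is a vector bundle of rank $8(d-4)$ over $H^4_8$. The set $L^d\cap U$ is the preimage of $L^4$, so it is irreducible of dimension $25+8(d-4)=8d-7$. Every point of $L^d$ can be moved into $U$ by a linear change of variables. So $L^d$ is the image of $\GL_d\times(L^d\cap U)$. It is therefore irreducible, and its open subset $L^d\cap U$ is dense.

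Write $\n_p$ for the ideal of a point $p\in\mathbb A^d$. The pairs $(p,I)$ with $\n_p^3\subset I$ form a closed subset of the universal subscheme, which is finite over $H^d_8$. The image of this subset is closed and contains $L^d$, so it contains $G^d_8$. For $d=4$, adding the closed condition $I\subset\n_p^2$ makes the image equal to $L^4$.
\end{proof}

\begin{remark}
For $d\ge5$ the set $L^d$ is not closed, so the description of $G^d_8$ in \cite{CEVV} by its Hilbert function refers to a dense subset. Indeed, let $I\in L^4$ be homogeneous and let $f$ be a quadric in $x_1,\dots,x_4$ outside $I$. As $t\to0$, the ideals $I+(tx_5-f,x_6,\dots,x_d)$ tend to an ideal with Hilbert function $(1,5,2)$.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $k$ be algebraically closed. If $n\le7$ or $d\le3$, then no quotient of $S$ of dimension $n$ has Hilbert function $(1,4,3)$. By Theorem~\ref{thm:smoothable} and Lemma~\ref{lem:formal}(1), the underlying set of $H^d_n$ is then $R^d_n$.

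If $n=8$ and $d\ge4$, the same two results show that $H^d_8$ is the union of $R^d_8$ and $G^d_8$. By Lemma~\ref{lem:G}, the latter is irreducible of dimension $8d-7$, so it does not contain $R^d_8$. By Proposition~\ref{prop:J} and Lemma~\ref{lem:formal}(1), it is not contained in $R^d_8$. These two sets are therefore the irreducible components. The algebras in $G^d_8$ are local with $\m^3=0$, and such an algebra is isomorphic to its associated graded algebra.

Now let $k$ be arbitrary. The set $R^d_n$ is the closure of the image of an open subset of $(\mathbb A^d)^n$. By the proof of Lemma~\ref{lem:G}, the set $G^d_8$ is the closure of the image of the product of $\GL_d$ with a vector bundle over $\mathbb A^4\times\Gr(7,10)$. These varieties and morphisms are defined over $k$. So both sets are defined over $k$ and geometrically irreducible, and the theorem follows from the case of $\bar k$.
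\end{proof}

\section{Open questions}\label{sec:questions}

The argument suggests two further problems.
\begin{itemize}
\item In characteristic other than $2$ and $3$, the intersection $R^4_8\cap G^4_8$ is cut out in $G^4_8$ by a Pfaffian \cite{CEVV}. Can this be derived from Lemma~\ref{lem:split}, and in all characteristics?
\item The proofs of Propositions~\ref{prop:c1} and~\ref{prop:pencil} exhibit $A$ as a limit of non-local algebras without using the bound $n\le8$. How much of the classification for $n=9,10$ in \cite{GKS} can be recovered by the same method?
\end{itemize}

\end{document}
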